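# A short proof of extended MSO model checking for bounded vertex integrity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gima and Otachi proved that model checking for monadic second-order logic with linear global and local cardinality constraints is fixed-parameter tractable, parameterized by vertex integrity and formula length. We give a proof that consists of one short induction and a reduction to integer programming. The only result used without proof is Lenstra's algorithm. The argument handles MSO₁ and MSO₂ at once. With a small change, the algorithm has double-exponential dependence on the parameters.

## 1. Introduction

Let $G=(V,E)$ be a nonempty simple graph with colours $C_1,\dots,C_p\subseteq V$. Its *vertex integrity* is the least $k$ for which there is a set $S\subseteq V$, with $|S|\le k$, such that every component of $G-S$ has at most $k-|S|$ vertices.

For a vertex $v$, let $N(v)\subseteq V\cup E$ consist of the neighbours of $v$ **and** the edges incident with $v$. Thus $|X\cap N(v)|$ counts neighbours if $X$ is a vertex set, and incident edges if $X$ is an edge set.

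**The problem.** The input is the coloured graph $G$ together with the following data.

* An MSO₂ formula $\varphi(X_1,\dots,X_s)$ whose free variables are vertex sets or edge sets. It may use symbols $R_1,\dots,R_g$ as additional atoms. As usual, $s,g\le|\varphi|$.
* *Global constraints.* Each symbol $R_r$ stands for a given inequality $\lambda_1|X_1|+\dots+\lambda_s|X_s|\le\beta$ on the free variables. The coefficients are arbitrary integers written in binary, and they do not count towards $|\varphi|$.
* *Local constraints.* For each $i\le s$ and $v\in V$, an interval $\alpha_i(v)$ of integers is given.

A *solution* is an assignment $\bar X=(X_1,\dots,X_s)$ that satisfies $\varphi$ and has $|X_i\cap N(v)|\in\alpha_i(v)$ for all $i$ and $v$. Throughout, $k$ is the vertex integrity of $G$ and $n$ is the length of the input.

**Theorem 1** (Gima and Otachi [6]). *The existence of a solution can be decided in time $f(k,|\varphi|)\,n^{O(1)}$ for a computable function $f$.*

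This statement includes both the main theorem of [6], on $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$, and its extension there to edge sets.

### Previous work

The logic is due to Knop, Koutecký, Masařík and Toufar [9]. They proved that its MSO₁ version is tractable for neighbourhood diversity, extending work of Ganian and Obdržálek [5] on global constraints. The problem is W[1]-hard for treedepth [9].

The only earlier proof of Theorem 1 that I know is the original one [6]. It has six steps.

1. Classify the components of $G-S$ by isomorphism type over $S$.
2. Invoke a lemma of Lampis and Mitsou [10]: deleting one of many components of the same type preserves the truth of an MSO sentence.
3. Define the *shape* of an assignment, prove that assignments of equal shape are equivalent, and run an MSO model checker on a representative of each valid shape.
4. Recolour the graph to make the local constraints *uniform*, and prove a second invariance lemma for shapes.
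5. Solve integer programs with few variables.
6. Reduce MSO₂ to MSO₁ by modifying the graph, the formula and the constraints.

### What is new

The contribution is a simpler proof. Steps 1–3 are replaced by Lemma 2, which expresses the truth of a formula as a sum in a finite commutative monoid. Its proof unfolds the meaning of each connective. It never compares two graphs or two assignments, so it needs no isomorphisms, deletion lemma, shapes or model checker.

Step 4 disappears because we group components by the contributions they can make to a solution, after discarding the choices that violate their local constraints. Step 6 disappears because edges and vertices are treated alike.

The proof is complete at the end of Section 4. Section 5 shows that the simplification is compatible with a good running time, namely $2^{2^{O(k^2|\varphi|)}}n^{O(1)}$, including for MSO₂. Gima and Otachi state a triple-exponential bound and ask about the gap to the double-exponential lower bound of [10]. A sharper analysis of their algorithm may also give two exponentials, and I do not claim that the exponent here is optimal.

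### Ideas and results used

Lemma 2 is a commutative form of Büchi's translation of formulas into automata [1], with the power monoid handling projection (see [12]). It is in the spirit of the composition method [2, 4]. Pairing a finite state with a vector of counts is the idea behind Parikh automata [8]. Guessing the truth values of the global constraints comes from [5]. The observation that only the local constraints on $S$ need to enter the integer program comes from [6].

One theorem is used without proof. It is also used in [6].

**Lenstra's theorem** ([11], with the time bound of [7]). *Whether a system of linear inequalities with integer coefficients, $r$ variables and bit length $n$ has an integer solution can be decided in time $r^{O(r)}n^{O(1)}$.*

Some such tool is to be expected. Already on an edgeless graph, Theorem 1 solves arbitrary integer programs in $s$ variables ranging over $\{0,\dots,|V|\}$.

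## 2. Setup

*Bounded* means at most a computable function of $k$ and $|\varphi|$. *FPT time* means a bounded multiple of $n^{O(1)}$. To *guess* is to try each of a bounded number of possibilities.

**The separator.** We find $k$ and $S$ by the usual branching [3]. For $k=1,2,\dots$, start with $S=\emptyset$. While $G-S$ has a connected set of $k-|S|+1$ vertices, branch on which of them to add to $S$. Every valid separator containing $S$ must contain one of them. Abandon a branch when $|S|>k$. This takes FPT time.

**Blocks.** Let $A_1,\dots,A_m$ be the vertex sets of the components of $G-S$. Partition $U=V\cup E$ as follows: $P_0$ consists of the vertices and edges of $G[S]$, and for $j\ge1$, $P_j$ consists of $A_j$ and all edges meeting $A_j$. The *blocks* are
$$B_j=S\cup P_j\qquad(0\le j\le m).$$
Three facts are immediate.

* **(B1)** The blocks cover $U$, and any two meet exactly in $S$.
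* **(B2)** If $u\in N(v)$, then some block contains both $u$ and $v$. If $v\in A_j$, then $N(v)\subseteq B_j$.
* **(B3)** A block consists of at most $k$ vertices and some edges between them, so $|B_j|\le k^2$.

An *assignment in $B$* is a tuple of subsets of $B$. We write $\bar X\cap B$ for the coordinatewise intersection.

**Formulas.** We use the standard syntax with set variables only. Variables range over subsets of $U$, the connectives are $\neg$, $\wedge$ and $\exists$, and the atoms other than the $R_r$ are
$$\mathsf{true},\qquad X\subseteq Y,\qquad X\subseteq C,\qquad \mathsf{far}(X,Y).$$
Here $C$ is $V$, $E$ or a colour, and $\mathsf{far}(X,Y)$ says that $N(v)\cap Y=\emptyset$ for every vertex $v\in X$.

To put $\varphi$ in this form, replace element variables by singletons. These are definable from $\subseteq$ as the minimal nonempty sets. Equality and membership become inclusion, and adjacency and incidence become $\neg\mathsf{far}$. Enforce the sort of each variable, free or bound, by $X\subseteq V$ or $X\subseteq E$. The length grows by a constant factor.

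## 3. Formulas are sums

**Lemma 2.** *Let $\psi$ be a formula without the symbols $R_r$, with free variables among $\bar X$. There are a finite commutative monoid $(M,+)$, a set $F\subseteq M$, and maps $h_j$ from assignments in $B_j$ to $M$, such that for every assignment $\bar X$ in $U$,*
$$G\models\psi(\bar X)\iff \sum_{j=0}^m h_j(\bar X\cap B_j)\in F. \tag{1}$$
*If $\psi$ and the list $\bar X$ have bounded length, then $|M|$ is bounded, and $M$, $F$ and all the $h_j$ can be computed in FPT time.*

*Proof.* We use induction on $\psi$.

*Atoms.* By (B1) and (B2), an atom holds for $\bar X$ if and only if it holds for every $\bar X\cap B_j$. Take $M=(\{0,1\},\max)$ and $F=\{0\}$. Let $h_j(\bar Z)=0$ if the atom holds for $\bar Z$, and $h_j(\bar Z)=1$ otherwise.

*Negation.* Replace $F$ by $M\setminus F$.

*Conjunction.* Take $M\times M'$, $F\times F'$ and the maps $(h_j,h'_j)$.

*Quantifier.* Suppose $M,F,h_j$ work for $\psi(\bar X,Y)$. The subsets of $M$ form a commutative monoid under
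$$L+L'=\{a+a':a\in L,\ a'\in L'\},$$
with zero $\{0\}$. Let $M'$ be the product of copies of this monoid, one for each $T\subseteq S$, and define
$$h'_j(\bar Z)_T=\{\,h_j(\bar Z,Y_j): Y_j\subseteq B_j,\ Y_j\cap S=T\,\}.$$
By (B1), choosing $Y\subseteq U$ with $Y\cap S=T$ is the same as choosing, independently for each $j$, a set $Y_j\subseteq B_j$ with $Y_j\cap S=T$. Hence
$$\sum_j h'_j(\bar X\cap B_j)_T=\Big\{\sum_j h_j(\bar X\cap B_j,\,Y\cap B_j): Y\subseteq U,\ Y\cap S=T\Big\}.$$
By induction, $\exists Y\,\psi(\bar X,Y)$ holds exactly when this set meets $F$ for some $T$. So let $F'$ consist of the elements of $M'$ that have a coordinate meeting $F$.

In each case the size of the new monoid depends only on $|S|$ and the sizes of the previous monoids. By (B3), each $h_j$ is a table of bounded size, which can be filled in directly from its definition. ∎

## 4. Proof of Theorem 1

**Guessing.** Guess $\bar T=\bar X\cap S$ and the truth values of $R_1,\dots,R_g$. Substitute these truth values into $\varphi$, and apply Lemma 2 to the resulting formula $\psi$.

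Let $z(\bar X)$ be the vector of the numbers $|X_i|$ and $|X_i\cap N(v)|$, for $i\le s$ and $v\in S$. It has $s(|S|+1)$ coordinates. The guessed truth values and the local constraints on $S$ form a system of linear inequalities in this vector, since over the integers the negation of "$\le\beta$" is "$\ge\beta+1$". Write this system as $z(\bar X)\in Q$.

We must decide whether some $\bar X$ with $\bar X\cap S=\bar T$ satisfies $\psi$, has $z(\bar X)\in Q$, and obeys the local constraints outside $S$.

**Menus.** Call an assignment $\bar Z$ in $B_j$ *admissible* if $\bar Z\cap S=\bar T$ and it obeys the local constraints at the vertices of $B_j\setminus S$. By brute force, compute the *menu* of each block:
$$L_j=\big\{\big(h_j(\bar Z),\ z(\bar Z\cap P_j)\big):\bar Z\text{ is admissible in }B_j\big\}.$$

By (B1) and (B2), an assignment $\bar X$ with $\bar X\cap S=\bar T$ that obeys the local constraints outside $S$ is the same as an independent choice of one admissible assignment in each block. Also $z(\bar X)=\sum_j z(\bar X\cap P_j)$, because the $P_j$ partition $U$. By (1), our task is therefore to choose pairs $(a_j,w_j)\in L_j$ with
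$$\sum_j a_j\in F\qquad\text{and}\qquad\sum_j w_j\in Q.$$

**Counting.** Every menu is a subset of $M\times\{0,\dots,k^2\}^{s(|S|+1)}$. So there are boundedly many different menus, each of bounded size. For each menu $L$ that occurs, let $n_L$ be the number of blocks with that menu. For $(a,w)\in L$, let the variable $x_{L,a,w}\in\mathbb N=\{0,1,\dots\}$ count how many of these blocks choose $(a,w)$. Both sums are commutative, so a choice exists if and only if the following system is solvable:
$$\sum_{(a,w)\in L}x_{L,a,w}=n_L\quad\text{for each }L,\qquad\qquad \sum_{L,a,w}x_{L,a,w}\,w\in Q, \tag{2}$$
$$\sum_{L,a,w}x_{L,a,w}\cdot a\in F. \tag{3}$$
Here $x\cdot a$ is the sum of $x$ copies of $a$ in $M$.

The conditions (2) are linear. To make (3) linear, guess the value $b\in M$ of each term $x\cdot a$, in such a way that the guessed values have their sum in $F$. The sequence $0,a,2a,\dots$ arises by iterating a map on the finite set $M$, so it follows a path into a cycle. Thus $\{x\in\mathbb N:x\cdot a=b\}$ is either empty or equal to $\{c+dy:y\in\mathbb N\}$, for computable $0\le c,d\le|M|$. If it is empty, discard the guess. Otherwise impose $x=c+dy$, with a new variable $y\in\mathbb N$.

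Over all guesses, we have built in FPT time a bounded number of integer programs, each with a bounded number of variables. The instance has a solution if and only if one of them is feasible. Lenstra's theorem decides this in FPT time. ∎

## 5. A double-exponential bound

This section is not needed for Theorem 1. Taken literally, Lemma 2 builds a tower of power sets, but most of their elements are never used.

**Theorem 3.** *The problem can be solved in time $2^{2^{O(k^2|\varphi|)}}n^{O(1)}$.*

*Proof.* At each step of Lemma 2, call the values of the maps $h_j$ the *generators*. Keep only the submonoid they generate, and intersect $F$ with it. This preserves (1). Put $\ell=|\varphi|$, and fix $\bar T$ and the truth values of the $R_r$. Below, $D=2^{O(k^2\ell)}$, with a sufficiently large absolute constant.

*There are at most $D$ generators at each step, and at most $D$ menus.* Number the vertices of each block, starting with $S$ in a fixed order. Describe the block by its number of vertices, its edges, and its intersections with the colours mentioned in $\varphi$. This description, together with an assignment $\bar Z$ in the block to $O(\ell)$ variables, takes $O(k^2\ell)$ bits.

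These bits determine $h_j(\bar Z)$, independently of $j$. This holds for atoms, since $G[S]$ is the same for all blocks, and each step of the construction preserves it.

The menu $L_j$ is determined by the description of $B_j$ and the sets $\alpha_i(v)\cap\{0,\dots,2k\}$ for the vertices $v\in B_j\setminus S$, since these vertices have $|N(v)|\le2k$. Again $O(k^2\ell)$ bits suffice. Each menu has at most $2^{k^2s}\le D$ entries.

*For a formula of quantifier depth $q$, every generator $a$ satisfies $t\cdot a=(t+1)\cdot a$, where $t=2^{k^2q}$.* This holds for atoms. The identity remains true when $t$ increases, so negation and conjunction preserve the claim.

For a quantifier we use a pigeonhole argument, as in [10]. Each coordinate of a new generator is a nonempty set $L$ of at most $2^{k^2}$ old generators. Let $t'=2^{k^2}t$, where $t$ works for the old generators. A sum of $t'$ elements of $L$ uses some element at least $t$ times, so inserting another copy does not change the sum. A sum of $t'+1$ elements uses some element at least $t+1$ times, so deleting a copy does not change the sum. Hence $t'\cdot L=(t'+1)\cdot L$, which proves the claim.

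*The running time.* By the two claims, every monoid constructed has at most
$$K=\big(2^{O(k^2\ell)}+1\big)^D=2^{2^{O(k^2\ell)}}$$
elements. An element of a new monoid is a pair of old elements or a tuple of at most $2^k$ sets of old elements. So we can close the generators under addition, and tabulate addition, in time $K^{O(1)}$. All the maps $h_j$ and all menus are then computed in time $K^{O(1)}n^{O(1)}$.

Section 4 solves at most $2^{g+ks}K^{D^2}$ integer programs. Each has at most $2D^2$ variables and bit length $(Dn)^{O(1)}$. Lenstra's theorem gives the stated bound. ∎
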